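# A short proof of Xie's quantitative relative index theorem, with the optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie proved that two Dirac operators on closed manifolds have the same maximal higher index if they agree on the $r$-neighbourhood of a set outside which the curvature term gives a gap $\sigma$, provided $\sigma r>C$. His constant satisfies $C\le 40.65$. We prove the theorem by squaring one $2\times2$ matrix of operators. The proof gives $C=\pi/2$, and we show that this value is optimal in every dimension $n\ge2$.

## 1. Introduction

### Setting

For $j=1,2$, fix the following data:

- a closed Riemannian manifold $Z_j$ of dimension $n\ge 2$, with a Galois $\Gamma$-covering $\widetilde Z_j\to Z_j$;
- a $\mathbb Z/2$-graded Euclidean $\mathrm{C}\ell_n$-bundle $S_j\to Z_j$;
- an odd, $\mathrm{C}\ell_n$-linear, formally self-adjoint, elliptic first-order differential operator $D_j$ on $S_j$, whose symbol $c(d\varphi)=[D_j,\varphi]$ satisfies $|c(\xi)|\le|\xi|$;
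- an arbitrary subset $X_j\subset Z_j$, with complement $K_j$.

Let $r>0$. Assume that the open $r$-neighbourhoods $N_r(K_1)$ and $N_r(K_2)$ are isometrically identified, together with their graded bundles, operators and coverings. Call this common open set $U$. The identification need not carry $K_1$ to $K_2$.

The operator $D_j$ is of *Dirac type* if $c(\xi)^2=-|\xi|^2$. Then
$$D_j^2=\nabla^*\nabla+\mathcal R_j$$
for a metric connection $\nabla$ and a symmetric endomorphism $\mathcal R_j$. We call $D_j$ a *Dirac operator* if moreover $D_j=c\circ\nabla$. This class contains the twisted spin Dirac operators, and it is the class to which the estimate in [X, Example 3.7] applies.

### Results

**Theorem 1.** *Let $D_1,D_2$ be of Dirac type, let $\sigma>0$, and suppose that $\mathcal R_j\ge\frac{n-1}{n}\sigma^2$ on $X_j$. Then*
$$\operatorname{Ind}_\Gamma(\widetilde D_1)=\operatorname{Ind}_\Gamma(\widetilde D_2)\quad\text{in }KO_n(C^*_{\max}(\Gamma;\mathbb R))$$
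*in each of the following cases.*

*(a) The $D_j$ are Dirac operators and $\sigma r\ge\pi/2$. More precisely, if $\mu>0$ and $\mathcal R_j\ge-\frac{n-1}{n}\mu^2$ on all of $Z_j$, it suffices that*
$$\sigma r>\arctan(\mu/\sigma).$$

*(b) The $D_j$ are arbitrary Dirac-type operators and $\sigma r\ge\pi/\sqrt2$.*

This contains Xie's main theorem [X, Theorem A = Theorem 3.5], on either reading of "Dirac type". The next result is his variant with a spectral hypothesis [X, Theorem 3.4 and Remark 3.6].

**Theorem 2.** *Suppose that $\|\widetilde D_ju\|_{L^2}\ge\sigma\|u\|_{L^2}$ for all smooth $u$ with compact support in the interior of the preimage $\widetilde X_j$ of $X_j$. If $\sigma r>\pi/2$, then the two higher indices agree in $KO_n(C^*_r(\Gamma;\mathbb R))$.*

**Theorem 3.** *For every $n\ge2$ and all $\sigma,\mu,r>0$ with $\sigma r<\arctan(\mu/\sigma)$, there are Dirac operators in the above setting that satisfy both curvature bounds of Theorem 1(a) and have different higher indices. In particular, the constant $\pi/2$ cannot be lowered.*

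Two of our conventions are implicit in [X], and both are necessary. The coverings must agree over $U$: otherwise take $X_j=\varnothing$ and compare the trivial and universal coverings of a torus. Also $n\ge2$ is needed: otherwise take $X_j=Z_j$ to be a circle with its two spin structures.

### Previous work

The relative index theorem is due to Gromov and Lawson [GL]. Bunke [Bu] and Xie–Yu [XY] proved higher versions. The quantitative theorem is due to Xie, and the bound $C\le40.65$ was obtained numerically by Wang and Xie [X, Appendix B].

Xie's is the only proof of the full statement that I know. It represents the indices by idempotents of finite propagation and estimates them with a lemma of Roe [R2], which rests on Friedrichs extensions. It then truncates the idempotents and repairs them by holomorphic functional calculus. For the maximal algebra it also constructs Friedrichs extensions on Hilbert modules, comparing the decay of resolvents with the growth of $\Gamma$ [X, Appendix A].

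The ingredients of our proof come from work on Dirac operators with a potential.

- Odd potentials exchanging two bundles, and sharp estimates with the tangent function, come from work of Zhang [Zh], Cecchini [C], Zeidler [Ze] and Cecchini–Zeidler [CZ].
- The long neck principles of [C] and [CZ] concern two twisting bundles on one spin manifold, and have the threshold corresponding to $\sigma r=\pi/2$. The index is computed in [C] with a rescaled operator on an incomplete manifold and a cut-and-paste theorem. In [CZ], which treats finite-rank bundles, it is computed with boundary value problems and a splitting theorem.
- Wang–Wang–Xie [WWX, §3.1] use a matrix of the same form as ours, with a small potential, on two coverings of a noncompact manifold. They compute its index with the relative index theorem of [XY].

### What is new

We stay on the two closed manifolds and stop the tangent potential at a finite height. The potential is then a bounded perturbation of $D_1\oplus(-D_2)$, so there is no index to compute. Invertibility follows from a pointwise inequality, which holds in every $C^*$-completion of $\mathbb R\Gamma$.

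The proof therefore needs no propagation estimates, Friedrichs extensions, almost-idempotents, boundary conditions, noncompact Fredholm theory, or earlier relative index or gluing theorem. It treats all dimensions and the real maximal case at once. To my knowledge, the optimal constant in this generality and the threshold $\arctan(\mu/\sigma)$ are also new.

Section 2 recalls the definition of the index, and Section 3 is the whole proof of Theorem 1. Sections 4 and 5 prove Theorems 2 and 3.

## 2. The higher index

Let $A$ be $C^*_{\max}(\Gamma;\mathbb R)$ or $C^*_r(\Gamma;\mathbb R)$, and drop the subscript $j$. Complete $C_c^\infty(\widetilde Z,\widetilde S)$ in the $A$-valued inner product
$$\langle u,v\rangle=\sum_{\gamma\in\Gamma}(u,\gamma v)_{L^2}\,\gamma .$$
The result is the Hilbert $A$-module $H=L^2(Z;S\otimes\mathcal L)$, where $\mathcal L=\widetilde Z\times_\Gamma A$ is the flat Mishchenko bundle. We write $D$ also for the closure of $\widetilde D$ in $H$.

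Call an operator on a graded Hilbert $A$-module with a $\mathrm C\ell_n$-action a *cycle* if it is odd, $\mathrm C\ell_n$-linear, self-adjoint and regular, with compact resolvent. Its index $\operatorname{ind}D\in KO_n(A)$ is the Kasparov class of $D(1+D^2)^{-1/2}$.

Since $Z$ is closed, our operator $D$ is a cycle; see [MF] and [E, Theorems 1.14 and 2.33]. Its index is the higher index $\operatorname{Ind}_\Gamma(\widetilde D)$. The definition by Roe algebras used in [X] gives the same class under the standard identification of the equivariant Roe algebra with the compact operators on $H$; see [R1] and [GHM, §6.1].

We use three formal properties of the index of cycles ([K]; see also [Bl, §17]).

**(I1) Differences.** The cycle $D_1\oplus(-D_2)$ on $H_1\oplus H_2^{\rm op}$ has index $\operatorname{ind}D_1-\operatorname{ind}D_2$. Here "op" reverses the grading.

**(I2) Homotopy.** If $V$ is bounded, self-adjoint, odd and $\mathrm C\ell_n$-linear, then $D+tV$ is a homotopy of cycles. Hence $\operatorname{ind}(D+V)=\operatorname{ind}D$.

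**(I3) Vanishing.** If $\langle Du,Du\rangle\ge\delta\langle u,u\rangle$ on a core for some $\delta>0$, then $D$ is invertible and $\operatorname{ind}D=0$.

We write $P\ge Q$ when $\langle u,Pu\rangle\ge\langle u,Qu\rangle$ in $A$ for all $u\in C_c^\infty(\widetilde Z,\widetilde S)$. A pointwise inequality between continuous symmetric bundle endomorphisms over $Z$ implies the same inequality in this sense. Indeed, if $T$ is pointwise nonnegative, then $\langle u,Tu\rangle=\langle T^{1/2}u,T^{1/2}u\rangle\ge0$.

## 3. Proof of Theorem 1

In the following proposition, $U$ may be any common open set, over which the data agree, that contains $N_r(K_1)$ and $N_r(K_2)$.

**Proposition.** *Let $\sigma,\mu>0$. Suppose that $D_j^2\ge w_j$, where $w_j$ is a continuous function on $Z_j$ with*
$$w_j\ge\sigma^2\ \text{ outside }K_j,\qquad w_j\ge-\mu^2\ \text{ on }K_j .$$
*If $\sigma r>\arctan(\mu/\sigma)$, then $\operatorname{ind}D_1=\operatorname{ind}D_2$.*

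By compactness some $\mu$ always exists, so $\sigma r\ge\pi/2$ is always sufficient.

*Proof.* **The cutoff.** Choose $\theta_0$ with
$$\arctan(\mu/\sigma)<\theta_0<\min(\sigma r,\pi/2).$$
Since $\theta_0<\sigma r$, there is a function $\theta\in C_c^\infty(U)$ with
$$0\le\theta\le\theta_0,\qquad \theta=\theta_0\ \text{ on }K_1\cup K_2,\qquad |d\theta|<\sigma .$$

To construct it, put $\rho=\min\{r,\operatorname{dist}_{Z_1}(\cdot,K_1),\operatorname{dist}_{Z_2}(\cdot,K_2)\}$ on $U$. This function is locally $1$-Lipschitz, and $\{\rho\le r-\varepsilon\}$ is compact for every $\varepsilon>0$. Mollification gives a smooth $\rho_\varepsilon$ with $|\rho_\varepsilon-\rho|<\varepsilon$ and $|d\rho_\varepsilon|<1+\varepsilon$ [GW, Proposition 2.1]. For small $\varepsilon$ there is a smooth $\chi:\mathbb R\to[0,\theta_0]$ that equals $\theta_0$ on $(-\infty,\varepsilon]$, vanishes on $[r-2\varepsilon,\infty)$, and satisfies $(1+\varepsilon)|\chi'|<\sigma$. Take $\theta=\chi\circ\rho_\varepsilon$.

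**The operator.** Extend $\theta$ by zero to both manifolds and put $f=\sigma\tan\theta$. Since $f$ has compact support in $U$, multiplication by $f$ carries smooth sections over either manifold to smooth sections over the other. So we may define
$$B=\begin{pmatrix}D_1&f\\ f&-D_2\end{pmatrix}\quad\text{on }H_1\oplus H_2^{\rm op}.$$
The off-diagonal part is bounded, self-adjoint, odd and $\mathrm C\ell_n$-linear. By (I1) and (I2),
$$\operatorname{ind}B=\operatorname{ind}D_1-\operatorname{ind}D_2 .$$

**Its square.** Since $D_1=D_2$ on $U$,
$$B^2=\begin{pmatrix}D_1^2+f^2&c(df)\\-c(df)&D_2^2+f^2\end{pmatrix}
\ \ge\ \begin{pmatrix}w_1+f^2-|df|&0\\0&w_2+f^2-|df|\end{pmatrix}.$$
The inequality holds because $c(df)$ is skew, so the off-diagonal part is a symmetric endomorphism of $(S_1\oplus S_2)|_U$ of pointwise norm at most $|df|$.

At a point of $K_j$ the function $f$ is maximal, so $df=0$ and
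$$w_j+f^2-|df|\ \ge\ -\mu^2+\sigma^2\tan^2\theta_0\ >\ 0 .$$
At a point outside $K_j$,
$$w_j+f^2-|df|\ \ge\ \sigma^2+\sigma^2\tan^2\theta-\frac{\sigma|d\theta|}{\cos^2\theta}\ =\ \frac{\sigma(\sigma-|d\theta|)}{\cos^2\theta}\ >\ 0 .$$
By compactness of $Z_1$ and $Z_2$, we get $B^2\ge\delta$ for some $\delta>0$. Hence $\operatorname{ind}B=0$ by (I3). ∎

*Proof of Theorem 1.* Let $\lambda_j$ be the least eigenvalue of $\mathcal R_j$. It is a continuous function on $Z_j$.

(a) By Cauchy–Schwarz, the bundle map $c:T^*Z_j\otimes S_j\to S_j$ has norm at most $\sqrt n$. Therefore
$$D_j^2=\nabla^*c^*c\nabla\le n\nabla^*\nabla=n(D_j^2-\mathcal R_j).$$
This is Friedrich's inequality $D_j^2\ge\frac n{n-1}\mathcal R_j$. Apply the Proposition with $w_j=\frac n{n-1}\lambda_j$.

(b) We have $D_j^2\ge\lambda_j$, and $\lambda_j\ge\sigma^2/2$ outside $K_j$. Apply the Proposition with $w_j=\lambda_j$ and with $\sigma/\sqrt2$ in place of $\sigma$. ∎

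## 4. Proof of Theorem 2

Take $A=C_r^*(\Gamma;\mathbb R)$, acting on $\ell^2\Gamma$. Let $u$ be smooth with compact support in the interior of $\widetilde X_j$. For $\xi\in\mathbb R\Gamma$, the section $u\xi$ is a finite linear combination of translates of $u$, so the hypothesis applies to it. The definition of the inner product gives $(\xi,\langle u,u\rangle\xi)_{\ell^2}=\|u\xi\|_{L^2}^2$, and likewise for $D_ju$. Since $\mathbb R\Gamma$ is dense in $\ell^2\Gamma$, every such $u$ satisfies
$$\langle D_ju,D_ju\rangle\ge\sigma^2\langle u,u\rangle\quad\text{in }A. \tag{1}$$

We make this estimate global by the usual IMS localization identity. Choose $\eta>0$ with $\sigma(r-\eta)\ge\pi/2$, and put $K_j'=N_\eta(K_j)$. Choose a real function $\psi\in C_c^\infty(K_j')$ equal to $\pi/2$ near $\overline{K_j}$. Put $a=\cos\psi$ and $b=\sin\psi$. For every $u\in C_c^\infty(\widetilde Z_j,\widetilde S_j)$,
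$$D_j(au)=aD_ju-b\,c(d\psi)u,\qquad D_j(bu)=bD_ju+a\,c(d\psi)u .$$
When we add the squares the cross terms cancel:
$$\langle D_j(au),D_j(au)\rangle+\langle D_j(bu),D_j(bu)\rangle=\langle D_ju,D_ju\rangle+\langle c(d\psi)u,c(d\psi)u\rangle .$$
Inequality (1) applies to $au$, so
$$D_j^2\ge w_j:=\sigma^2a^2-|d\psi|^2 .$$
Outside $K_j'$ we have $w_j=\sigma^2$, and $N_{r-\eta}(K_j')\subset U$. Apply the Proposition with $K_j'$ and $r-\eta$ in place of $K_j$ and $r$. ∎

## 5. Proof of Theorem 3

We close up Gromov's extremal band [G, p. 653] to a torus and twist by a bundle of small curvature. The sharpness of the long neck principle in [CZ] is likewise based on examples suggested by Gromov.

**The metric.** Since $\sigma r<\arctan(\mu/\sigma)$, we can choose $s>\sigma$ and $\ell>r$ with $s\ell<\pi/2$ and $s\tan(s\ell)<\mu$. There is an odd function $h\in C_c^\infty(\mathbb R)$ with
$$h(t)=s\tan(st)\ \text{ for }|t|\le\ell,\qquad h'-h^2>-\mu^2\ \text{ everywhere}.$$
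To obtain it, let $h$ level off below $\mu$ just after $t=\ell$, and then decrease to $0$ sufficiently slowly.

The function $\varphi(t)=\exp\big(-\frac2n\int_0^th\big)$ is even, and constant for large $|t|$. For large $T$, its restriction to $[-T,T]$ therefore defines a smooth function on $\mathbb R/2T\mathbb Z$. Give
$$Z_1=Z_2=(\mathbb R/2T\mathbb Z)\times(\mathbb R/\mathbb Z)^{n-1}$$
the metric $dt^2+\Lambda^2\varphi(t)^2(dy_1^2+\dots+dy_{n-1}^2)$, where $\Lambda>0$. Its scalar curvature is
$$\operatorname{Sc}=-2(n-1)\frac{\varphi''}{\varphi}-(n-1)(n-2)\frac{\varphi'^2}{\varphi^2}=\frac{4(n-1)}n\,(h'-h^2).$$
This does not depend on $\Lambda$. On $X_1=X_2=\{|t|\le\ell\}$ we have $h'-h^2=s^2>\sigma^2$.

**The operators.** Choose a smooth degree-one map from the $(t,y_1)$-torus to $S^2$ that is constant on $\{|t|\ge\ell-r\}$. Let $E$ be the pullback of the Hopf line bundle with its connection, viewed as a real plane bundle on $Z_1$. Use the translation-invariant spin structure. Let $D_1$ and $D_2$ be the $\mathrm C\ell_n$-linear spin Dirac operators twisted by $E$ and by the trivial bundle $\mathbb R^2$, respectively. They agree on $N_r(K_j)=\{|t|>\ell-r\}$.

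The curvature of $E$ has norm $O(1/\Lambda)$, so $\mathcal R_j=\operatorname{Sc}/4+O(1/\Lambda)$. Both curvature bounds therefore hold for large $\Lambda$.

**The indices.** Let $\Gamma=\mathbb Z^{n-2}$, and take the covering that unwinds $y_2,\dots,y_{n-1}$. The indices do not depend on the metric. By the product formula, $\operatorname{Ind}_\Gamma(\widetilde D_j)$ is the product of the corresponding index $\alpha_j\in KO_2(\mathbb R)=\mathbb Z/2$ on the $2$-torus with the higher index of the $(n-2)$-torus.

Multiplication by the latter class is injective. This follows by iterating the standard splitting
$$KO_{m+1}(C^*(\mathbb Z^{k+1};\mathbb R))\cong KO_{m+1}(C^*(\mathbb Z^{k};\mathbb R))\oplus KO_m(C^*(\mathbb Z^k;\mathbb R)),$$
in which the product with the higher index of the circle splits the second projection.

Finally, $\alpha_j$ is the complex dimension, modulo $2$, of the kernel on the even part of the bundle [LM, §II.7]. On the flat $2$-torus this kernel is the space of holomorphic sections of the complexified twisting bundle. For $E$ the complexification is a sum of line bundles of degrees $1$ and $-1$, so the dimension is $1$ by Riemann–Roch. For $\mathbb R^2$ the dimension is $2$. Thus $\alpha_1\ne\alpha_2$, and the higher indices differ.

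If $\sigma r<\pi/2$, then $\sigma r<\arctan(\mu/\sigma)$ for large $\mu$. This proves the last assertion of the theorem. ∎
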